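\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\supp}{supp}

\title[AD equality via unique factorization]
{Equality conditions for the Ahlswede--Daykin inequality via unique factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Chan--Pak equality conditions for the
Ahlswede--Daykin (AD) inequality, in full generality. Equality forces an
identity $AB=CD$ between four multiaffine polynomials, and the required
product structure is read off from $\gcd(A,C)$. The equality conditions for
the Fortuin--Kasteleyn--Ginibre (FKG) inequality follow as a corollary.
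\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{Foreword}
An inequality can be decades older than the list of its equality cases.
The \emph{Ahlswede--Daykin {\rm (AD)} inequality}, or \emph{four functions
theorem}, appeared in a three-page note in 1978 \cite{AD78}. Its equality
cases were determined only in 2026, by Chan and Pak \cite{CP26}. They showed,
by an intricate induction, that the lattice splits into two factors and that
the four functions are assembled crosswise from four functions on these factors.

The same pattern occurs in elementary arithmetic. If positive integers satisfy
$ab=cd$, then
\[
a=f_1f_2,\qquad b=g_1g_2,\qquad c=f_1g_2,\qquad d=g_1f_2
\]
for some integers $f_1,f_2,g_1,g_2$, and one can take $f_1=\gcd(a,c)$.
This is the classical \emph{four number theorem}, usually attributed to Euler.
In this note we obtain the Chan--Pak theorem by carrying out the same
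computation with polynomials.

\subsection{Ahlswede--Daykin inequality}
We first recall the inequality itself.

\begin{thm}[{\rm AD inequality \cite{AD78}}]\label{thm:AD}
Suppose that functions $a,b,c,d:L\to\rr_{\ge0}$ on a finite distributive
lattice $L$ satisfy
\begin{equation}\label{eq:cond}\tag{AD-cond}
a(x)\,b(y)\ \le\ c(x\vee y)\,d(x\wedge y)\qquad\text{for all }\ x,y\in L.
\end{equation}
Then
\begin{equation}\label{eq:AD}\tag{AD}
\sum_{x\in L}a(x)\,\cdot\,\sum_{x\in L}b(x)\ \le\
\sum_{x\in L}c(x)\,\cdot\,\sum_{x\in L}d(x).
\end{equation}
\end{thm}

Given functions $f$ on $L_1$ and $g$ on $L_2$, write $f\otimes g$ for the
function $(x_1,x_2)\mapsto f(x_1)\,g(x_2)$ on $L_1\times L_2$.

\begin{definition}[{\rm cross-factoring \cite[Def.~1.2]{CP26}}]
Functions $a,b,c,d:L\to\rr_{\ge0}$ \emph{cross-factor} on $L$ if $L$ can be
identified with a direct product $L_1\times L_2$ of distributive lattices in
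such a way that
\begin{equation}\label{eq:cross}
a=\alpha\, f_1\otimes f_2,\qquad b=\beta\, g_1\otimes g_2,\qquad
c=\gamma\, f_1\otimes g_2,\qquad d=\delta\, g_1\otimes f_2,
\end{equation}
where $f_i,g_i:L_i\to\rr_{\ge0}$, and the constants
$\alpha,\beta,\gamma,\delta>0$ satisfy $\alpha\beta=\gamma\delta$.
\end{definition}

The \emph{support} $\supp(f)$ is the set on which $f$ is nonzero. The
\emph{lattice closure} of a subset $S$ of a lattice is the smallest
sublattice containing~$S$. Our goal is a new proof of the following result.

\begin{thm}[{\rm Equality conditions for the AD inequality
\cite[Thm~1.3]{CP26}}]\label{thm:main}
In the setting of Theorem~\ref{thm:AD}, assume that the lattice closure of
$\supp(a+b+c+d)$ is all of~$L$. Then equality holds in \eqref{eq:AD} \
\underline{\em if and only if} \ $a,b,c,d$ cross-factor on~$L$.
\end{thm}

The proof is completed in Section~\ref{s:proof}, and gives \eqref{eq:cross}
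with $\alpha=\beta=\gamma=\delta=1$.

\subsection{Fortuin--Kasteleyn--Ginibre inequality}
Let $L$ be a finite distributive lattice, let $\mu:L\to\rr_{>0}$ satisfy
$\mu(x)\mu(y)\le\mu(x\vee y)\mu(x\wedge y)$ for all $x,y\in L$, and let
$\varphi,\psi:L\to\rr$ be weakly increasing. The \emph{FKG inequality}
\cite{FKG71} states that
\begin{equation}\label{eq:FKG}\tag{FKG}
\sum_{x\in L}\varphi(x)\mu(x)\,\cdot\,\sum_{x\in L}\psi(x)\mu(x)\ \le\
\sum_{x\in L}\varphi(x)\psi(x)\mu(x)\,\cdot\,\sum_{x\in L}\mu(x).
\end{equation}

\begin{thm}[{\rm Equality conditions for the FKG inequality
\cite[Thm~1.6]{CP26}}]\label{thm:FKG}
Equality holds in \eqref{eq:FKG} \ \underline{\em if and only if} \ there is a
decomposition $L\simeq L_1\times L_2$ in which $\varphi$ is a function of the
first coordinate, $\psi$ is a function of the second, and
$\mu=\mu_1\otimes\mu_2$ for some $\mu_i:L_i\to\rr_{>0}$.
\end{thm}

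\subsection{Prior work}\label{ss:prior}
Special cases of the equality problem were treated by Daykin--Kleitman--West
\cite{DKW79}, Aharoni--Holzman \cite{AH93}, McQuillan--Richter \cite{MR94} and
Ahlswede--Khachatrian \cite{AK95}; see \cite[\S1.4]{CP26} for the history.
The analogous problem for the van den Berg--Kesten inequality was recently
studied by Cerf--Tesio \cite{CT26}.

The only earlier proof of Theorem~\ref{thm:main} known to us is the original
one \cite[\S\S5--8]{CP26}. It works on the cube $\{0,1\}^n$, and uses the
equality cases for $n=1$ to give every coordinate one or both of two
\emph{types}. An \emph{identification lemma} then sorts the coordinates into
two classes, by an induction resting on a long case analysis for $n=2$.
A \emph{consistency lemma}, proved by another induction, yields a pointwise
identity between the four functions. Finally, this identity is converted
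into a factorization and transferred to~$L$.

Our starting point is a known refinement of \eqref{eq:AD}, the
\emph{Reuter--Lov\'asz--Saks {\rm (RLS)} inequality} \cite{Reu87,LS06}; see
also \cite{Chr09} and \cite[\S6]{CP23}. We prove it in Section~\ref{s:RLS} by
a short argument which can be found in Christofides
\cite[\S2]{Chr09}. Chan and Pak use the RLS inequality to split a vanishing
defect into vanishing parts when they study Fishburn's inequality
\cite[\S12]{CP26}, but not in their proof of Theorem~\ref{thm:main}.
It is also standard that the factors of a multiaffine polynomial involve
disjoint sets of variables, see e.g.\ \cite{SV10}. What is new here is the
observation that these two facts and the four number theorem together give
Theorem~\ref{thm:main}.

\subsection{Why this proof is short}
The original proof faces two obstacles. First, the functions may have zeros,
so that dividing by their values leads to case distinctions. We cancel only
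polynomials, and for this it is irrelevant which of their coefficients vanish.
Second, the splitting of the coordinates is not unique, and the choices made
for different coordinates have to be compatible. The greatest common divisor
makes all these choices at once. Consequently, we need no induction on the
dimension and no analysis of the cases $n=1,2$.

{\small
\begin{ex}
Following \cite[\S7.1]{CP26}, let $a=b=c=d$ be the indicator function of
$\{(0,0),(1,0),(1,1)\}\subset\{0,1\}^2$. Each coordinate, taken alone, may be
assigned to either factor, yet the two coordinates cannot be separated.
In our terms, the reason is that the polynomial $1+z_1+z_1z_2$ is irreducible.
\end{ex}}

\subsection{Paper structure}
Section~\ref{s:def} fixes the notation. The RLS inequality and the
factorization lemma are proved in Sections~\ref{s:RLS} and~\ref{s:factor}.
Theorems~\ref{thm:main} and~\ref{thm:FKG} are deduced in
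Section~\ref{s:proof}, and Section~\ref{s:finrem} contains final remarks.

\section{Definitions and notation}\label{s:def}

Apart from Theorem~\ref{thm:AD}, the only results we quote are the two
textbook theorems recalled in this section.

\subsection{Lattices}
Let $[n]=\{1,\ldots,n\}$. For a finite set $I$, the \emph{Boolean lattice}
$\{0,1\}^I$ has coordinatewise maximum and minimum as $\vee$ and $\wedge$.
It has one element when $I=\varnothing$. By \emph{Birkhoff's theorem}, every
finite distributive lattice is isomorphic to a sublattice of some
$\{0,1\}^n$, see e.g.\ \cite[\S3.4]{Sta12}.

\subsection{Polynomials}
Write $z^x:=z_1^{x_1}\cdots z_n^{x_n}$. The \emph{generating polynomial} of
$f:\{0,1\}^n\to\rr$ is
\[
F\ :=\ \sum_{x\in\{0,1\}^n}f(x)\,z^x,
\]
and is always denoted by the corresponding capital letter. The polynomials
arising in this way are the \emph{multiaffine} ones, i.e.\ those of degree at
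most one in each variable. By \emph{Gauss's theorem}, $\rr[z_1,\ldots,z_n]$ is
a unique factorization domain, see e.g.\ \cite[Ch.~IV, \S2]{Lang02}.

\section{RLS inequality}\label{s:RLS}

The following lemma says that \eqref{eq:AD} holds coefficient by coefficient.

\begin{lemma}[{\rm RLS inequality \cite{Reu87,LS06}}]\label{lem:RLS}
If $a,b,c,d:\{0,1\}^n\to\rr_{\ge0}$ satisfy \eqref{eq:cond}, then all
coefficients of the polynomial $CD-AB$ are nonnegative.
\end{lemma}

\begin{proof}
Fix $w\in\{0,1,2\}^n$, write $\ov x:=w-x$, and let
\[
K\ :=\ \big\{x\in\{0,1\}^n\ :\ \ov x\in\{0,1\}^n\big\}.
\]
This is a subcube: the coordinate $x_i$ is free if $w_i=1$, and equals $w_i/2$
otherwise. The map $x\mapsto\ov x$ flips the free coordinates, so it is an
involution of $K$ which exchanges $\vee$ and~$\wedge$. For $x\in K$, put
\[
p(x):=a(x)\,b(\ov x),\qquad q(x):=c(x)\,d(\ov x).
\]
The coefficients of $z^w$ in $AB$ and $CD$ are $\sum_K p$ and $\sum_K q$,
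respectively. For $x,y\in K$, we apply \eqref{eq:cond} to the pairs $(x,y)$
and $(\ov y,\ov x)$, and get
\begin{align*}
p(x)\,p(\ov y)\ &=\ a(x)\,b(y)\cdot a(\ov y)\,b(\ov x)\\
&\le\ c(x\vee y)\,d(x\wedge y)\cdot c(\ov{x\wedge y})\,d(\ov{x\vee y})
\ =\ q(x\vee y)\,q(\ov{x\wedge y}).
\end{align*}
Thus the four functions $p(x)$, $p(\ov x)$, $q(x)$, $q(\ov x)$ satisfy
\eqref{eq:cond} on~$K$. Theorem~\ref{thm:AD} gives
$\big(\sum_K p\big)^2\le\big(\sum_K q\big)^2$, and hence
$\sum_K p\le\sum_K q$.
\end{proof}

\section{Factorization lemma}\label{s:factor}

The next lemma is purely algebraic, and does not assume \eqref{eq:cond}.

\begin{lemma}[{\rm Factorization lemma}]\label{lem:factor}
Let $a,b,c,d:\{0,1\}^n\to\rr_{\ge0}$ satisfy $AB=CD$. Then there are
complementary subsets $I,J\subseteq[n]$, and functions
$f_1,g_1:\{0,1\}^I\to\rr_{\ge0}$ and $f_2,g_2:\{0,1\}^J\to\rr_{\ge0}$,
such that
\begin{equation}\label{eq:factor}
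a=f_1\otimes f_2,\qquad b=g_1\otimes g_2,\qquad
c=f_1\otimes g_2,\qquad d=g_1\otimes f_2.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $AB=CD\ne0$. Let $F_1:=\gcd(A,C)$, and write $A=F_1F_2$ and
$C=F_1G_2$, with $F_2$ and $G_2$ coprime. Cancelling $F_1$ gives $F_2B=G_2D$,
so $F_2$ divides~$D$. Setting $G_1:=D/F_2$, we obtain
\begin{equation}\label{eq:four}
A=F_1F_2,\qquad B=G_1G_2,\qquad C=F_1G_2,\qquad D=G_1F_2.
\end{equation}
The degree in each variable is additive on products of nonzero polynomials,
and $A,B,C,D$ are multiaffine. Hence $F_1,G_1,F_2,G_2$ are multiaffine.
Moreover, no variable occurs both in one of $F_1,G_1$ and in one of $F_2,G_2$,
since it would have degree two in one of the four products \eqref{eq:four}.

Let $I$ be the set of indices of the variables occurring in $F_1$ or $G_1$,
and let $J:=[n]\smallsetminus I$. Then $F_1,G_1$ are the generating polynomials
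of real functions $f_1,g_1$ on $\{0,1\}^I$, and $F_2,G_2$ are those of real
functions $f_2,g_2$ on $\{0,1\}^J$. Comparing coefficients in \eqref{eq:four}
gives \eqref{eq:factor}. Since $a,b,c,d\ge0$, these identities remain true
when $f_1,g_1,f_2,g_2$ are replaced by their absolute values.

If $AB=CD=0$, then one of $a,b$ and one of $c,d$ vanish identically, and
\eqref{eq:factor} holds with the following choices:
\[
\begin{array}{c|c|cccc}
 & I & f_1 & g_1 & f_2 & g_2\\ \hline
a=c=0 & \varnothing & 0 & 1 & d & b\\
b=d=0 & \varnothing & 1 & 0 & a & c\\
a=d=0 & [n] & c & b & 0 & 1\\
b=c=0 & [n] & a & d & 1 & 0
\end{array}
\]
This proves the lemma.
\end{proof}

\section{Equality conditions for the AD and FKG inequalities}\label{s:proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For the $\Leftarrow$ direction, \eqref{eq:cross} shows that both sides of
\eqref{eq:AD} are equal to
$\alpha\beta\,(\sum f_1)(\sum f_2)(\sum g_1)(\sum g_2)$.

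For the $\Rightarrow$ direction, use Birkhoff's theorem to regard $L$ as a
sublattice of $\{0,1\}^n$, and extend $a,b,c,d$ by zero. Condition
\eqref{eq:cond} still holds, since its left side vanishes unless $x,y\in L$.
By Lemma~\ref{lem:RLS}, the coefficients of $CD-AB$ are nonnegative. Their sum
is the value of $CD-AB$ at $(1,\ldots,1)$, which is zero because \eqref{eq:AD}
is an equality. Therefore $AB=CD$, and Lemma~\ref{lem:factor} gives
\eqref{eq:factor} on $\{0,1\}^I\times\{0,1\}^J$.

It remains to check that $L$ splits accordingly (cf.\
\cite[Lemma~8.2]{CP26}). We have
\[
a+b+c+d\ =\ (f_1+g_1)\otimes(f_2+g_2),
\]
so $L$ is the lattice closure of $S_1\times S_2$, where $S_i:=\supp(f_i+g_i)$.
We may assume that $S_1\times S_2\neq\varnothing$, as otherwise $|L|\le1$, all
four functions vanish, and the claim is trivial. Let $L_1\subseteq\{0,1\}^I$
and $L_2\subseteq\{0,1\}^J$ be the lattice closures of $S_1$ and~$S_2$.
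The sublattice $L_1\times L_2$ contains $S_1\times S_2$, so it contains~$L$.

Conversely, for each $s\in S_2$, the set $\{x_1:(x_1,s)\in L\}$ is closed under
$\vee,\wedge$ and contains $S_1$, so it contains~$L_1$. Hence, for each
$x_1\in L_1$, the set $\{x_2:(x_1,x_2)\in L\}$ contains~$S_2$. This set is also
closed under $\vee,\wedge$, so it contains~$L_2$. We conclude that
$L=L_1\times L_2$. Restricting $f_i,g_i$ to $L_i$ turns \eqref{eq:factor} into
\eqref{eq:cross}, with $\alpha=\beta=\gamma=\delta=1$. \qed

\subsection{Proof of Theorem~\ref{thm:FKG}}
This deduction is the one in \cite[\S9.1]{CP26}, and is included for
completeness. For the $\Leftarrow$ direction, both sides of \eqref{eq:FKG}
are equal to $(\sum\varphi\mu_1)(\sum\psi\mu_2)(\sum\mu_1)(\sum\mu_2)$.

For the $\Rightarrow$ direction, adding constants to $\varphi$ and $\psi$
changes neither the difference of the two sides nor the conclusion, so assume
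that $\varphi,\psi>0$. The positive functions
$(a,b,c,d):=(\varphi\mu,\,\psi\mu,\,\varphi\psi\mu,\,\mu)$ satisfy
\eqref{eq:cond} and give equality in \eqref{eq:AD}. As shown above, they
satisfy \eqref{eq:cross} with all constants equal to~$1$, and the functions
$f_i,g_i$ are necessarily positive. Then $\mu=g_1\otimes f_2$, while
$\varphi=a/d=f_1/g_1$ depends only on~$x_1$, and $\psi=b/d=g_2/f_2$ depends
only on~$x_2$. \qed

\section{Final remarks}\label{s:finrem}

\subsection{}
It is important to pass to the Boolean lattice even when $L$ is a chain.
If we encode the chain $\{0,1,2\}$ by the monomials $1,z,z^2$, then the analogue
of Lemma~\ref{lem:factor} fails: take $A=(1+z)^2$, $B=1$ and $C=D=1+z$.

\subsection{}
By Lemma~\ref{lem:RLS}, the difference between the two sides of \eqref{eq:AD}
is exactly the $\ell^1$-norm of the coefficient vector of $CD-AB$. A stability
version of Theorem~\ref{thm:main} on the cube would therefore follow from an
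approximate version of Lemma~\ref{lem:factor}. We do not know whether such a
version holds with bounds independent of~$n$.

\end{document}
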